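\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}

\title{Sampling in one-sided and two-sided small Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all sampling sets for one-sided and two-sided small Fock spaces, $0<p\le\infty$. A separated set is sampling if and only if it contains a complete interpolating sequence, and this is equivalent to an explicit inequality for the averages of its counting function. This solves a problem of Belov and Mironov and contains their density theorem for shift-invariant sampling. We also treat radial weights of slower growth, and determine which sets of shifts can fail to be sampling at the critical density.
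\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and main results}
Belov and Mironov \cite{BM} described the sets $\La$ all of whose shifts $c\La$ are sampling for a two-sided small Fock space. Our aim is to decide whether a single set is sampling. We first fix the spaces, recall what is known, and introduce the quantity that replaces the density.

\subsubsection{Small Fock spaces}
Write $\C_0=\C\setminus\{0\}$. Throughout, $0<p\le\infty$, and $2/p=0$ if $p=\infty$.

\begin{definition}
A \emph{slow weight} is a function $\varphi(z)=\psi(\log|z|)$, where $\psi\colon\R\to\R$ is convex, $\psi'$ is Lipschitz, $\psi'(+\infty)=+\infty$, and one of the following holds.
\begin{itemize}
\item \emph{Two-sided case:} $\psi'(-\infty)=-\infty$. We put $\Omega=\C_0$ and $I=\Z$.
\item \emph{One-sided case:} $\psi$ is constant near $-\infty$. We put $\Omega=\C$ and $I=\{0,1,2,\dots\}$.
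\end{itemize}
The space $\F^p_\varphi$ consists of the functions $f$ holomorphic in $\Omega$ with $\|f\|=\|fe^{-\varphi}\|_{L^p(dA)}<\infty$, where $dA$ is the area measure.
\end{definition}

For $\alpha>0$, the weights $\alpha\log^2|z|$ and $\alpha(\log^+|z|)^2$ give the \emph{two-sided} and \emph{one-sided small Fock spaces} $\F^p_\alpha$ and $\F^p_{\alpha+}$.

\subsubsection{Sampling and complete interpolation}
Let $K(z)=\sup_{\|f\|\le1}|f(z)|$.

\begin{definition}
A set $\La\subset\Omega$ is \emph{sampling} for $\F^p_\varphi$ if
\[
\|f\|\asymp\big\|(f(\la)/K(\la))_{\la\in\La}\big\|_{\ell^p(\La)},\qquad f\in\F^p_\varphi .
\]
It is \emph{complete interpolating} if, in addition, $f\mapsto(f(\la)/K(\la))_{\la\in\La}$ maps $\F^p_\varphi$ onto $\ell^p(\La)$.
\end{definition}

We have $K(z)\asymp|z|^{-2/p}e^{\varphi(z)}$ for $\F^p_\alpha$ and $K(z)\asymp(1+|z|)^{-2/p}e^{\varphi(z)}$ for $\F^p_{\alpha+}$, see Subsection \ref{ss:gauss}. So these notions agree with the ones in \cite{BM,BDHK}. Put
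\[
d_{\log}(z,w)=\big|\log|z|-\log|w|\big|+\Big|\frac z{|z|}-\frac w{|w|}\Big|.
\]
A set $\La$ is \emph{separated} if the $d_{\log}$-distances between its distinct nonzero points are bounded away from zero. In the one-sided case we also require that it have finitely many points in the unit disc. Its lower logarithmic density is
\[
D^-_{\log}(\La)=\liminf_{R\to\infty}\ \inf_{t\in\R}\frac{\#\{\la\in\La: t\le\log|\la|\le t+R\}}{R}.
\]

\subsubsection{Overview}
Borichev and Lyubarskii \cite{BL} found that small Fock spaces have complete interpolating sequences. These sequences were described by Baranov, Dumont, Hartmann and Kellay \cite{BDHK} for $\F^2_{\alpha+}$ and $\F^\infty_{\alpha+}$, by Omari \cite{Om} for $p\ge1$, and by Mironov \cite{Mi} for all $p$ and both types of spaces. Related results for sparse discrete Hilbert transforms are due to Belov, Mengestie and Seip \cite{BMS}. Kellay and Omari \cite{KO} recently studied complete interpolation and density conditions for regular weights of slower growth.

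For sampling, the known necessary and sufficient conditions do not meet. For $\F^p_{\alpha+}$ with $p=2,\infty$, a separated set of one-sided lower density greater than $2\alpha$ contains a complete interpolating sequence, and a separated sampling set has lower density at least $2\alpha$ \cite[Theorems 1.3--1.5]{BDHK}. Both sampling and non-sampling sets occur at the critical density. The main result of \cite{BM} says that, for a separated $\La$, all the sets $c\La$, $c>0$, are sampling for $\F^p_\alpha$ exactly when $D^-_{\log}(\La)>2\alpha$. The same paper asks for a geometric description of the sampling sequences themselves, in both the one-sided and the two-sided spaces.

\subsubsection{Counting functions}
A \emph{counting function} of a separated set $\La$ is a right-continuous function $n\colon\R\to\Z$ such that
\[
n(s)-n(t)=\#\{\la\in\La: t<\log|\la|\le s\},\qquad t<s.
\]
It is unique up to an additive integer. In the two-sided case $n_\La$ denotes any one of them. In the one-sided case we always take $n_\La(t)=\#\{\la\in\La:|\la|\le e^t\}$.

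\begin{definition}
The \emph{mean excess} of $\La$ at scale $R$ is
\[
\sigma_R(t)=\frac1R\int_t^{t+R}\big(n_\La(y)-2\alpha y\big)\,dy .
\]
\end{definition}

\subsubsection{Main results}
The first theorem solves the problem from \cite{BM}.

\begin{thrm}\label{t:main}
Let $0<p\le\infty$ and let $\La\subset\C_0$ be separated. The following are equivalent.
\begin{enumerate}[(i)]
\item $\La$ is sampling for $\F^p_\alpha$.
\item $\La$ contains a complete interpolating sequence for $\F^p_\alpha$.
\item There are $R,\e>0$ and integers $m_k$ such that
\[
m_k+\e\le\sigma_R(kR)+\frac2p\le m_{k+1}+1-\e,\qquad k\in\Z .
\]
\end{enumerate}
The same holds for $\F^p_{\alpha+}$ and separated $\La\subset\C$, with $k\ge0$ and $m_0=0$ in \textup{(iii)}.
\end{thrm}

Condition (iii) forces $m_k\le m_{k+1}$. Thus $\sigma_R+2/p$ may move in both directions between two consecutive integers, but it may cross an integer only upwards and may not linger near one. The implication (i)$\Rightarrow$(ii) is false in the Paley--Wiener space, by an example of Seip \cite{Se}.

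We deduce Theorem \ref{t:main} from a result on arbitrary sets and arbitrary slow weights. For $n\in I$ put
\[
w_n=\|z^n\|,\quad \tau_n=\log\frac{w_{n+1}}{w_n},\quad J_n=[\tau_{n-1},\tau_n),\quad A_n=\{z:\log|z|\in J_n\}.
\]
In the one-sided case $J_0=(-\infty,\tau_0)$ and $A_0=\{|z|<e^{\tau_0}\}$. The intervals $J_n$ partition $\R$, see Lemma \ref{l:gap}. Let $\nu(t)=n$ for $t\in J_n$, and let $d(s,t)=|\nu(s)-\nu(t)|$. We call $\La$ \emph{thin} if $\sup_n\#(\La\cap A_n)<\infty$, and \emph{admissible} if it is thin and separated.

\begin{definition}
Let $\La$ be admissible and $u=n_\La-\nu$. We say that $\La$ satisfies \emph{condition} (S) if there are $\e,C>0$ such that for each $t\in\R$ some $m\in I$ satisfies
\[
\int_t^s(u-m)\ge\e\, d(t,s)-C,\qquad \int_r^t(m+1-u)\ge\e\, d(r,t)-C
\]
for all $r\le t\le s$.
\end{definition}

\begin{thrm}\label{t:general}
Let $\varphi$ be a slow weight, $0<p\le\infty$ and $\La\subset\Omega$. If $p<\infty$, assume that $\La$ is thin, which is necessary for sampling. The following are equivalent.
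\begin{enumerate}[(i)]
\item $\La$ is sampling for $\F^p_\varphi$.
\item $\La$ contains a complete interpolating sequence for $\F^p_\varphi$.
\item $\La$ contains an admissible set satisfying \textup{(S)}.
\end{enumerate}
An admissible set is sampling if and only if it satisfies \textup{(S)}.
\end{thrm}

Finally, we return to shifts. For a separated $\La\subset\C_0$ let
\[
E(\La)=\{x\in\R: e^{x/(2\alpha)}\La\text{ is not sampling for }\F^\infty_\alpha\}.
\]

\begin{thrm}\label{t:shifts}
Let $0<p\le\infty$ and let $\La\subset\C_0$ be separated.
\begin{enumerate}[(a)]
\item $E(\La)$ is closed and $1$-periodic. The set $e^{x/(2\alpha)}\La$ is sampling for $\F^p_\alpha$ if and only if $x-2/p\notin E(\La)$.
\item $E(\La)=\varnothing$ if and only if $D^-_{\log}(\La)>2\alpha$. If $D^-_{\log}(\La)<2\alpha$, then $E(\La)=\R$.
\item Every nonempty closed $1$-periodic subset of $\R$ equals $E(\La')$ for some separated $\La'$ with $D^-_{\log}(\La')=2\alpha$.
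\end{enumerate}
\end{thrm}

The first assertion of (b), combined with (a), is the theorem of Belov and Mironov, for which we get a different proof. Part (c) shows that even an open dense set of sampling shifts does not imply their strict density inequality.

\subsubsection*{The idea of the proof}
Let $U_m(t)=\int_0^t(u-m)$, and let $G$ be the canonical product of $\La$. Away from $\La$ one has $|z^{-m}G(z)|/K(z)\asymp e^{U_m(\log|z|)}$. Testing a localized sampling inequality on partial products shows that, up to a bounded error, each $U_m$ first decreases and then increases, at a definite rate. For each $m$ we delete a point of $\La$ at the minimum of $U_m$, if there is one. After at most one exchange of points in each long annulus, the remaining set is complete interpolating.

Several tools are borrowed. The localization uses the exponential weights of Combes and Thomas \cite{CT}, with a commutator estimate in the manner of Sj\"ostrand \cite{Sj}. The function $\nu$ is the central index of Wiman--Valiron theory. The estimates of canonical products and Lagrange series are of the kind used in \cite{BL,BDHK,Om,Mi}. We prove everything in the form needed here.

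\subsection{An application to shift-invariant spaces}
For $\beta>0$ let $V^p_\beta$ be the space of functions $F(x)=\sum_{n\in\Z}c_ne^{-\beta(x-n)^2}$ with $c\in\ell^p(\Z)$. A set $X\subset\R$ is sampling for $V^p_\beta$ if $\|F|_X\|_{\ell^p}\asymp\|c\|_{\ell^p}$. Gr\"ochenig, Romero and St\"ockler \cite{GRS} proved that separated sets of lower Beurling density greater than $1$ are sampling for $p\ge1$. Baranov, Belov and Gr\"ochenig \cite{BBG} described the complete interpolating sequences for $p=2$ by passing to small Fock spaces. The same change of variable now gives all separated sampling sets.

\begin{crl}\label{c:gauss}
Let $0<p\le\infty$, let $X\subset\R$ be separated, and let $n_X\colon\R\to\Z$ satisfy $n_X(y)-n_X(x)=\#(X\cap(x,y])$ for $x<y$. Then $X$ is sampling for $V^p_\beta$ if and only if it contains a complete interpolating sequence, and if and only if there are $R,\e>0$ and integers $m_k$ with
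\[
m_k+\e\le\frac1R\int_{kR}^{(k+1)R}(n_X(x)-x)\,dx\le m_{k+1}+1-\e,\qquad k\in\Z.
\]
\end{crl}

\subsection*{Notation}
We write $t_z=\log|z|$, and $\nu_z=k$ for $z\in A_k$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates whose constants may depend on the space and on the set in question. Sequences indexed by $I$ are extended to $\Z$ by zero. We often use that convolution with an exponentially decaying sequence is bounded on $\ell^p(\Z)$ for all $0<p\le\infty$.

\subsection*{Organization of the paper}
Section \ref{s:prelim} identifies $\F^p_\varphi$ with $\ell^p$ and collects the analytic estimates. Theorem \ref{t:general} is proved in Section \ref{s:general}. Theorem \ref{t:main} and Corollary \ref{c:gauss} follow in Section \ref{s:main}, and Theorem \ref{t:shifts} in Section \ref{s:shifts}.

\section{Preliminary results}\label{s:prelim}

Fix a slow weight and $\kappa>0$ such that $\psi'$ is $1/\kappa$-Lipschitz. Put $\psi_p(t)=\psi(t)-2t/p$.

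\subsection{The monomial basis}

\begin{lem}\label{l:gap}
We have $\tau_n-\tau_{n-1}\ge\kappa$ whenever $n-1\in I$. Consequently,
\begin{equation}\label{e:gap}
|s-t|\ge\kappa\, d(s,t)-\kappa,\qquad s,t\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $h_n(t)=nt-\psi_p(t)$, so that $w_n=(2\pi)^{1/p}\|e^{h_n}\|_{L^p(\R)}<\infty$. Since $\psi(t+\kappa)+\psi(t-\kappa)-2\psi(t)\le\kappa$, we have
\[
h_{n+1}(t+\kappa)+h_{n-1}(t-\kappa)\ge2h_n(t)+\kappa .
\]
The Cauchy--Schwarz inequality, or taking suprema if $p=\infty$, gives $w_{n+1}w_{n-1}\ge e^\kappa w_n^2$.
\end{proof}

Put $e_n(z)=z^n/w_n$, $g_j=e^{-\kappa|j|(|j|-1)/2}$ and $\tilde g_j=e^{|j|}g_j$. As $|e_{n+1}(z)/e_n(z)|=e^{t_z-\tau_n}$, Lemma \ref{l:gap} yields
\begin{equation}\label{e:decay}
|e_n(z)|\le e^{-\dist(t_z,\{\tau_j\})}\,g_{n-k}\,|e_k(z)|,\qquad z\in A_k,\ n\ne k.
\end{equation}
Hence the maximum in
\[
\Phi(t)=\max_{n\in I}\,(nt-\log w_n)
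\]
is attained at $n=\nu(t)$, and $\Phi'=\nu$ almost everywhere. For $f=\sum_{n\in I}c_ne_n$ holomorphic in $\Omega$ and $z\in A_k$, set
\[
f^*(z)=|f(z)/e_k(z)|=|f(z)|e^{-\Phi(t_z)}.
\]
By \eqref{e:decay} and Cauchy's inequality,
\begin{equation}\label{e:sup}
|c_k|\le\sup_{A_k}f^*\le(g*|c|)_k .
\end{equation}

\begin{prop}\label{p:basis}
The map $c\mapsto\sum c_ne_n$ is an isomorphism of $\ell^p(I)$ onto $\F^p_\varphi$, and $K(z)\asymp e^{\Phi(t_z)}$.
\end{prop}

\begin{proof}
On $A_k$ we have $|f|\le(g*|c|)_k|e_k|$. Since $\|e_k\|=1$, it follows that $\|f\|\le\|g*|c|\|_p\lesssim\|c\|_p$. For $p=\infty$ the reverse estimate is Cauchy's inequality.

Let $p<\infty$ and $\mu(t)=\max_{|z|=e^t}|f(z)|$. On $[t-1,t+1]$ the function $\psi_p$ differs from its tangent at $t$ by at most $1/(2\kappa)$. The sub-mean value inequality for $|f(e^\zeta)e^{-\psi_p'(t)\zeta}|^p$ in unit discs centered on the line $\operatorname{Re}\zeta=t$ therefore gives
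\[
\mu(t)^pe^{-p\psi_p(t)}\lesssim\int_{|t_z-t|<1}|f|^pe^{-p\varphi}\,dA .
\]
Thus $\int_\R\mu^pe^{-p\psi_p}\lesssim\|f\|^p$. By \eqref{e:decay}, the probability measure $|e_n|^pe^{-p\varphi}dA$ gives mass at most $g_{n-k}^p$ to $A_k$. Choose $L$ with $\sum_{|j|>L}g_j^p\le1/2$. As $|c_ne_n(z)|\le\mu(t_z)$, we get
\[
\frac{|c_n|^p}{2}\le2\pi\sum_{|k-n|\le L}\int_{J_k}\mu^pe^{-p\psi_p}.
\]
Summing over $n$ gives $\|c\|_p\lesssim\|f\|$. The upper estimate for $K$ now follows from \eqref{e:sup}, and the lower one from the choice $f=e_k$.
\end{proof}

So $\La$ is sampling exactly when $\|f^*\|_{\ell^p(\La)}\asymp\|c\|_p$. From here to the end of Section \ref{s:general} we use only this description and the conclusion of Lemma \ref{l:gap}.

\subsection{Properties of sampling}

\subsubsection{Passing to an admissible subset}

\begin{lem}\label{l:subset}
The estimate $\|f^*\|_{\ell^p(\La)}\lesssim\|f\|$ always holds for $p=\infty$. For $p<\infty$ it holds if and only if $\La$ is thin. Every sampling set contains an admissible sampling set.
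\end{lem}

\begin{proof}
The first two assertions follow from \eqref{e:sup} and the identity $e_k^*=1$ on $A_k$.

Let $\La$ be sampling and $0<\delta<\min(\kappa,1/2)$. Call $z$ \emph{deep} if $\dist(t_z,\{\tau_j\})\ge\log(1/\delta)$; in the one-sided case the origin is deep. Call two points \emph{close} if they are deep points of the same $A_k$, or if their $d_{\log}$-distance is less than $\delta$. Let $\La'$ be a maximal subset of $\La$ in which no two distinct points are close. The non-deep part of $A_k$ lies in two annuli of logarithmic width $\log(1/\delta)$, so $\La'$ is admissible.

Each $\la\in\La\cap A_k$ is close to some $\la'\in\La'$, possibly to itself. We claim that
\[
\Big|\frac{e_n(\la)}{e_k(\la)}-\frac{e_n(\la')}{e_k(\la')}\Big|\le2\delta\,\tilde g_{n-k},\qquad n\in I.
\]
For two deep points of $A_k$ this follows from \eqref{e:decay}. Otherwise $\la'=\la e^\zeta$ with $|\zeta|\le2\delta$, and we combine \eqref{e:decay} with $|1-e^{j\zeta}|\le2\delta e^{|j|}$. In both cases $|\nu_{\la'}-k|\le1$ and $e^{\Phi(t_{\la'})}\le e^\delta|e_k(\la')|$. Hence
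\[
f^*(\la)\le2f^*(\la')+2\delta\,(\tilde g*|c|)_k .
\]
If $p<\infty$, then $\La$ is thin, so each $k$ and each $\la'$ occurs here a bounded number of times, independently of $\delta$. Thus, for every $p$,
\[
\|c\|_p\lesssim\|f^*\|_{\ell^p(\La')}+\delta\|c\|_p
\]
with a constant independent of $\delta$. For small $\delta$ the set $\La'$ is therefore sampling.
\end{proof}

\subsubsection{Localization}

\begin{lem}\label{l:local}
Let $\La$ be thin and sampling. There is $\e\in(0,\kappa]$ such that
\[
f^*(z)\lesssim\sup_{\la\in\La}f^*(\la)\,e^{-\e|\nu_\la-\nu_z|}
\]
for all $z\in\Omega$ and all finite sums $f=\sum_{n\in I}c_ne_n$.
\end{lem}

\begin{proof}
Let $k=\nu_z$ and $0<\eta\le1$. Put $\chi_n=e^{-\eta|n-k|}$ and $h=\sum\chi_nc_ne_n$. We have
\[
|\chi_n-\chi_j|\le(e^{\eta|n-j|}-1)\chi_n\le\eta e^{|n-j|}\chi_n .
\]
Applying \eqref{e:sup} to $h-\chi_jf$, we get $h^*(\la)\le\chi_jf^*(\la)+\eta(\tilde g*|\chi c|)_j$ for $\la\in A_j$. The sampling inequality for $h$ now gives
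\[
\|\chi c\|_p\lesssim\big\|(\chi_{\nu_\la}f^*(\la))_\la\big\|_{\ell^p(\La)}+\eta\|\chi c\|_p,
\]
with a constant independent of $\eta$ and $k$. Fix $\eta$ so small that the last term can be absorbed, and let $\e=\min(\eta/2,\kappa)$. As $\La$ is thin, the first term on the right is $\lesssim\sup_\la f^*(\la)e^{-\e|\nu_\la-k|}$. Finally, $f^*(z)\le(\tilde g*|\chi c|)_k\lesssim\|\chi c\|_p$.
\end{proof}

\subsection{Canonical products}

\subsubsection{The basic estimate}
Let $\Gamma\subset\C_0$ be separated, and put $\rho(z)=\min(1,d_{\log}(z,\Gamma))$. An annulus of logarithmic width $1$ contains a bounded number of points of $\Gamma$. Hence every circle $|z|=e^t$ contains a point where $\rho\gtrsim1$, and every unit interval contains a $t$ such that $\rho\gtrsim1$ on this whole circle. We also note the elementary estimate
\begin{equation}\label{e:dist}
|z-w|\asymp\max(|z|,|w|)\,\min(1,d_{\log}(z,w)).
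\end{equation}

\begin{lem}\label{l:product}
Let $n$ be any counting function of $\Gamma$, and
\[
G(z)=z^{n(0)}\prod_{\gamma\in\Gamma,\,|\gamma|\le1}\Big(1-\frac\gamma z\Big)\prod_{\gamma\in\Gamma,\,|\gamma|>1}\Big(1-\frac z\gamma\Big).
\]
Then, for $z\in\C_0$ and $\gamma\in\Gamma$,
\[
|G(z)|\asymp\rho(z)\exp\int_0^{t_z}n,\qquad|\gamma G'(\gamma)|\asymp\exp\int_0^{t_\gamma}n .
\]
The constants depend only on a lower bound for the separation of $\Gamma$. If $n\ge0$, then $G$ is entire and vanishes at the origin to order $n(-\infty)$.
\end{lem}

\begin{proof}
Computing the integral of the step function $n$, we find
\[
|G(z)|\exp\Big(-\int_0^{t_z}n\Big)=\prod_{\gamma\in\Gamma}\frac{|z-\gamma|}{\max(|z|,|\gamma|)} .
\]
A factor with $|t_\gamma-t_z|\ge1$ differs from $1$ by at most $e^{-|t_\gamma-t_z|}$, so the product of these factors is $\asymp1$. The number of the remaining factors is bounded. By \eqref{e:dist} and separation, their product is $\asymp\rho(z)$. The estimate for $G'$ follows on letting $z\to\gamma$. The last assertion is clear from the formula for $G$.
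\end{proof}

\subsubsection{Lagrange series}
For small Fock spaces, the next lemma is a form of the known sufficient condition for complete interpolation \cite{BDHK,Om,Mi}.

\begin{lem}\label{l:cis}
Let $\Gamma\subset\C_0$ be admissible and $v=n_\Gamma-\nu$. Suppose that, for some $\e,C>0$,
\begin{equation}\label{e:cis}
\min\Big(\int_r^sv,\ \int_r^s(1-v)\Big)\ge\e\,d(r,s)-C,\qquad r\le s.
\end{equation}
Then $\Gamma$ is complete interpolating.
\end{lem}

\begin{proof}
Let $W(t)=\int_0^tv$, and let $G$ be the product associated with $n_\Gamma$, so that $G^*(z)\asymp\rho(z)e^{W(t_z)}$. Put
\[
L_\gamma(z)=e^{\Phi(t_\gamma)}\frac{G(z)}{G'(\gamma)(z-\gamma)} .
\]
By Lemma \ref{l:product}, \eqref{e:dist} and \eqref{e:cis},
\[
L_\gamma^*(z)\lesssim e^{W(t_z)-W(t_\gamma)}\min(1,e^{t_\gamma-t_z})\lesssim e^{-\e|\nu_z-\nu_\gamma|}.
\]
Here the bound for $\int v$ is used when $t_z\le t_\gamma$, and the bound for $\int(1-v)$ otherwise. For $a\in\ell^p(\Gamma)$ the series $f=\sum a_\gamma L_\gamma$ thus converges locally uniformly in $\Omega$, and $f(\gamma)e^{-\Phi(t_\gamma)}=a_\gamma$. By \eqref{e:sup}, its coefficients satisfy $|c_k|\lesssim\sum_\gamma|a_\gamma|e^{-\e|k-\nu_\gamma|}$. Hence $\|f\|\lesssim\|a\|_p$.

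The restriction operator is bounded by Lemma \ref{l:subset}, so it remains to show that it is injective. If $f\in\F^p_\varphi$ vanishes on $\Gamma$, then $f/G=\sum_{j\in I}h_jz^j$ is holomorphic in $\Omega$. Cauchy's inequality on the circles where $\rho\gtrsim1$ gives $|h_j|\lesssim\|f\|e^{-jt-W(t)}$. Since $W(t)\to+\infty$ as $t\to+\infty$, we get $h_j=0$ for $j\ge0$. In the two-sided case also $W(t)-t\to+\infty$ as $t\to-\infty$, which gives $h_j=0$ for $j\le-1$.
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{s:general}

By Lemma \ref{l:subset}, (ii) implies (i). By the same lemma, the theorem follows once we prove two statements for an admissible set $\La$:
\begin{itemize}
\item \emph{Necessity:} if $\La$ is sampling, then it satisfies (S).
\item \emph{Sufficiency:} if $\La$ satisfies (S), then it contains a complete interpolating sequence.
\end{itemize}

\subsection{Two reductions}

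\subsubsection{The origin}

\begin{lem}\label{l:half}
In the one-sided case, \textup{(S)} holds as soon as it holds for $r,t,s$ in some half-line $[T_0,\infty)$.
\end{lem}

\begin{proof}
Near $-\infty$ we have $\nu=0$ and $u\in\{0,1\}$. Hence both $\int_r^su$ and $\int_r^s(1-u)$ are at least $\e d(r,s)-C'$ for $r\le s\le T_0$, with some $C'$. Keep the given integers $m\ge0$ for $t\ge T_0$, take $m=0$ for $t<T_0$, and split the integrals at $T_0$.
\end{proof}

Suppose that $0\in\La$. Let $\F_1$ be the one-sided space defined as in Proposition \ref{p:basis} by the sequence $(w_{n+1})_{n\ge0}$. Multiplication by $z$ identifies $\F_1$ with $\{f\in\F^p_\varphi:f(0)=0\}$. It preserves $f^*$ outside $A_0$, and $\La\cap A_0$ is finite. So if $\La$ is sampling for $\F^p_\varphi$, then $\La_1=\La\setminus\{0\}$ is sampling for $\F_1$. If $\Gamma\subset\La_1$ is complete interpolating for $\F_1$, then $\Gamma\cup\{0\}$ is complete interpolating for $\F^p_\varphi$, as one sees by writing $f=f(0)+zf_1$.

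The pairs $(\La,\F^p_\varphi)$ and $(\La_1,\F_1)$ have the same function $u$ on $[\tau_0,\infty)$. By Lemma \ref{l:half}, they satisfy (S) simultaneously. We may therefore assume that $0\notin\La$. In the one-sided case we then have $u=0$ near $-\infty$.

\subsubsection{Rising and falling points}
For $m\in\Z$ let $U_m(t)=\int_0^t(u-m)$. Given $\e,C>0$, call $t$ \emph{$m$-rising} if
\[
U_m(y)\ge U_m(t)+\e\,d(t,y)-C
\]
for all $y\ge t$, and \emph{$m$-falling} if this holds for all $y\le t$. Condition (S) says that each $t$ is $m$-rising and $(m+1)$-falling for some $m\in I$. It is equivalent, with the same constants, to the following condition.
\begin{itemize}
\item[(S$'$)] For all $m\in\Z$, every point is $m$-rising or $m$-falling. In the one-sided case, every point is also $0$-rising.
\end{itemize}
Indeed, a rising point stays rising when $m$ decreases, and a falling point stays falling when $m$ increases. So (S) implies (S$'$). Conversely, assume (S$'$) and fix $t$. Taking $y=t\pm1$ shows that $t$ is not $m$-rising for large $m$, and not $m$-falling for large $-m$. So there is a largest $m$ for which $t$ is $m$-rising. This $m$ belongs to $I$, and $t$ is $(m+1)$-falling.

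\subsection{Necessity}
Let $\La$ be sampling, and take $\e$ from Lemma \ref{l:local}. We claim that there is $C$ such that
\begin{equation}\label{e:three}
U_m(t)\le C+\max\big\{U_m(r)-\e d(r,t),\ U_m(s)-\e d(t,s)\big\}
\end{equation}
for all $m\in\Z$ and $r<t<s$. This is the first part of (S$'$).

If $u\ge m+1$ on $[t,s)$, or $u\le m-1$ on $[r,t)$, then \eqref{e:three} holds with $C=\kappa$ by \eqref{e:gap}. Otherwise put
\[
r'=\min\{y\in[r,t):u(y)\ge m\},\qquad s'=\sup\{y\in[t,s):u(y)\le m\}.
\]
Since $u$ is an integer-valued right-continuous step function, we have $r'<t<s'$, $u(r')\ge m$ and $u(s'-)\le m$. Moreover, $u\le m-1$ on $[r,r')$ and $u\ge m+1$ on $[s',s)$. By \eqref{e:gap},
\begin{align*}
U_m(r')-\e d(r',t)&\le U_m(r)-\e d(r,t)+\kappa,\\
U_m(s')-\e d(t,s')&\le U_m(s)-\e d(t,s)+\kappa .
\end{align*}
So it suffices to prove \eqref{e:three} with $r',s'$ in place of $r,s$.

Let $\Gamma=\{\la\in\La:r'<t_\la<s'\}$, and let $n$ be the counting function of this finite set that equals $n_\La-m$ on $[r',s')$. In the one-sided case $n\ge n_\La(r')-m\ge\nu(r')\ge0$. Hence in both cases the product from Lemma \ref{l:product} is a finite combination of the $e_j$, $j\in I$. A constant multiple $P$ of it satisfies
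\[
P^*(z)\asymp\rho(z)e^{V(t_z)},\qquad V(y)=U_m(t)+\int_t^y(n-\nu),
\]
with constants depending only on the separation of $\La$.

We have $V=U_m$ on $[r',s']$. Outside this interval $n$ is locally constant and $\nu$ is nondecreasing. Therefore
\[
V'\ge u(r')-m\ge0\ \text{ on }(-\infty,r'),\qquad V'\le u(s'-)-m\le0\ \text{ on }(s',\infty).
\]
It follows that $P^*(\la)\lesssim e^{U_m(r')}$ if $t_\la\le r'$, and $P^*(\la)\lesssim e^{U_m(s')}$ if $t_\la\ge s'$. At the other points of $\La$ the function $P$ vanishes. Choose $z$ with $t_z=t$ and $\rho(z)\gtrsim1$. Lemma \ref{l:local} gives
\begin{equation}\label{e:test}
e^{U_m(t)}\lesssim P^*(z)\lesssim\max\big\{e^{U_m(r')-\e d(r',t)},\ e^{U_m(s')-\e d(t,s')}\big\},
\end{equation}
which proves \eqref{e:three}.

In the one-sided case, repeat the argument with $m=0$ and with $r$ so negative that $n_\La(r)=\nu(r)=0$. Then $r'=r$, and no $\la\in\La$ has $t_\la\le r'$. So the first entry of the maximum can be dropped in \eqref{e:test} and in \eqref{e:three}. Thus every point is $0$-rising, and (S$'$) holds.

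\subsection{Sufficiency}
Assume (S$'$) with constants $\e,C$. We construct $\Gamma\subset\La$ satisfying \eqref{e:cis} with other constants.

\subsubsection{Turning points}
Put $b_m=-\infty$ if all points are $m$-rising, and $b_m=+\infty$ if all points are $m$-falling. These cases exclude each other, because $d$ is unbounded.

In the remaining case there are both rising and falling points. Then $U_m(t)\to+\infty$ as $t\to\pm\infty$. (In the one-sided case the limit at $-\infty$ holds because $m\ge1$ and $U_m'=-m$ near $-\infty$.) We let $b_m$ be the leftmost point where $U_m$ attains its minimum, and call it a \emph{turning point}.

Since $U_{m+1}(t)=U_m(t)-t$, we have $b_m\le b_{m+1}$. In the one-sided case $b_m=-\infty$ exactly when $m\le0$.

\begin{lem}\label{l:turn}
With $C_1=3C+\e$, for all $m\in\Z$ and real $r\le s$,
\begin{align*}
\int_r^s(u-m)&\ge\e d(r,s)-C_1\quad\text{if }b_m\le r,\\
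\int_r^s(m-u)&\ge\e d(r,s)-C_1\quad\text{if }s\le b_m .
\end{align*}
\end{lem}

\begin{proof}
Only a finite $b=b_m$ needs an argument, and by symmetry we treat $b\le r\le s$. We first show that
\begin{equation}\label{e:cone}
U_m(s)\ge U_m(b)+\e d(b,s)-2C-\e .
\end{equation}
Let $l=\lfloor C/\e\rfloor+1$. If $d(b,s)<l$, then \eqref{e:cone} follows from the minimality of $U_m(b)$. Otherwise choose $x\in[b,s]$ with $d(b,x)=l$. If $x$ were $m$-falling, we would have $U_m(b)>U_m(x)$. So $x$ is $m$-rising, which together with $U_m(x)\ge U_m(b)$ gives \eqref{e:cone}.

If $r$ is $m$-rising, the required estimate is immediate. Otherwise $r$ is $m$-falling, so $U_m(r)\le U_m(b)+C$, and we apply \eqref{e:cone}.
\end{proof}

\subsubsection{Deleting points}
Apply Lemma \ref{l:turn} to $[t,t+1]$ and $[t-1,t]$. It shows that $b_m>t$ for large $m$, and $b_m<t$ for large $-m$. Hence
\[
M(t)=\max\{m:b_m\le t\}
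\]
is a finite, nondecreasing, right-continuous step function.

If $b_m=b$ is finite, then $u(b-)<m\le u(b)$, because $b$ is the leftmost minimum point of $U_m$. So the jump of $M$ at $b$ is at most $u(b)-u(b-)$, which is at most the number of points of $\La$ on the circle $|z|=e^b$. We can therefore delete, for each $m$ with finite $b_m$, a different point of $\La$ of modulus $e^{b_m}$. The remaining set $\Gamma_0$ has the counting function $n_{\Gamma_0}=n_\La-M$. In the one-sided case this function vanishes near $-\infty$, as it should. Put $v=n_{\Gamma_0}-\nu=u-M$.

On $(b_m,b_{m+1})$ we have $v=u-m$ and $1-v=m+1-u$. By Lemma \ref{l:turn},
\begin{equation}\label{e:piece}
\min\Big(\int_r^sv,\int_r^s(1-v)\Big)\ge\e d(r,s)-C_1\quad\text{if $(r,s)$ contains no turning point.}
\end{equation}
If $b_m$ and $b_{m+1}$ are both finite, their minimality gives
\begin{align*}
\int_{b_m}^{b_{m+1}}v&=U_m(b_{m+1})-U_m(b_m)\ge0,\\
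\int_{b_m}^{b_{m+1}}(1-v)&=U_{m+1}(b_m)-U_{m+1}(b_{m+1})\ge0 .
\end{align*}
Cut an arbitrary bounded interval $Y$ at the turning points. Only the two end pieces can contribute negatively, so
\begin{equation}\label{e:weak}
\int_Yv\ge-2C_1,\qquad\int_Y(1-v)\ge-2C_1 .
\end{equation}
This is \eqref{e:cis} without the linear term. The next step supplies that term.

\subsubsection{Exchanging points}
The oscillation of $v=n_{\Gamma_0}-\nu$ on unit intervals is bounded. So \eqref{e:weak} implies $|v|\le B$ for some $B$. Fix an integer $N>2B$ with
\[
N\min(\e,\kappa)\ge3C_1+2 .
\]
We call the intervals $Q=J_{4Nj+1}\cup\dots\cup J_{4N(j+1)}$, $j\in I$, \emph{blocks}. They cover $\R$, apart from $J_0$ in the one-sided case. Divide each block, from left to right, into parts $Q_1,\dots,Q_4$, each made of $N$ of the intervals $J_k$. Each $Q_i$ has length at least $3C_1+2$, and contains $t_\gamma$ for at least $N-2B>0$ points $\gamma\in\Gamma_0$.

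We modify $\Gamma_0$ over each block so that $v$ changes only on this block, and the new function $\tilde v$ satisfies
\begin{equation}\label{e:block}
\min\Big(\int_Q\tilde v,\int_Q(1-\tilde v)\Big)\ge1,\qquad
\min\Big(\int_Y\tilde v,\int_Y(1-\tilde v)\Big)\ge-4C_1-1
\end{equation}
for all intervals $Y\subset Q$. If $\int_Qv\ge1$ and $\int_Q(1-v)\ge1$, no change is needed. Otherwise exactly one of these integrals is less than $1$, since their sum is $|Q|>2$.

Suppose that $\int_Qv<1$. Then $Q_1$ contains a turning point, since otherwise \eqref{e:piece} and \eqref{e:weak} would give $\int_Qv\ge\e N-3C_1\ge2$. Restore a deleted point $\la$ with $t_\la\in Q_1$, and delete a point $\gamma\in\Gamma_0$ with $t_\gamma\in Q_3$. Then
\[
\tilde v=v+\mathbf 1_{[t_\la,t_\gamma)}\quad\text{on }Q.
\]
Consequently,
\[
\int_Q\tilde v\ge|Q_2|-2C_1\ge1,\qquad\int_Q(1-\tilde v)\ge|Q_4|-\int_Qv\ge1 .
\]
For an interval $Y\subset Q$ we have $\int_Y\tilde v\ge-2C_1$. Applying \eqref{e:weak} to the components of $Q\setminus Y$, we also get
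\[
\int_Y(1-\tilde v)\ge-\int_Yv\ge-\int_Qv-4C_1\ge-4C_1-1 .
\]
This proves \eqref{e:block}.

If $\int_Q(1-v)<1$, then for the same reason $Q_4$ contains a turning point. Restore a deleted $\la$ with $t_\la\in Q_4$, and delete $\gamma\in\Gamma_0$ with $t_\gamma\in Q_2$. Now $1-\tilde v=1-v+\mathbf 1_{[t_\gamma,t_\la)}$. The preceding estimates apply with $v$ and $1-v$ interchanged and the order of the four parts reversed.

Let $\Gamma\subset\La$ be the set obtained after all these exchanges, so that $n_\Gamma-\nu=\tilde v$. An interval $[r,s]$ consists of at least $d(r,s)/(4N)-2$ whole blocks and at most two further intervals, each inside a block or inside $J_0$. By \eqref{e:block} and \eqref{e:weak},
\[
\min\Big(\int_r^s\tilde v,\int_r^s(1-\tilde v)\Big)\ge\frac{d(r,s)}{4N}-8C_1-4 .
\]
By Lemma \ref{l:cis}, $\Gamma$ is complete interpolating. Theorem \ref{t:general} is proved. \qed

\begin{rmk}
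Suppose that $|J_n|\to\infty$, as happens when $\psi(t)=t^{3/2}$ for large $t$. Then a large average number of points per annulus does not guarantee sampling. Indeed, for each $k\ge1$ place $L$ equally spaced points on the circle corresponding to the midpoint of $J_{2k}$. By \eqref{e:decay}, $\|e_n^*\|_{\ell^p(\La)}\to0$ as $n\to\infty$ through odd values, whatever $L$ is. In particular, for such weights the sufficient density condition stated in \cite[Theorem 1.3(2)]{KO} needs an additional hypothesis.
\end{rmk}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Condition (S) in small Fock spaces}\label{ss:gauss}
Let $T=\R$ for $\F^p_\alpha$, and $T=[0,\infty)$ for $\F^p_{\alpha+}$. Completing the square gives $\log w_n=(n+2/p)^2/(4\alpha)+O(1)$ for $n\in I$, that is,
\begin{equation}\label{e:square}
nt-\log w_n=\alpha t^2-\frac{2t}p-\frac{(n+2/p-2\alpha t)^2}{4\alpha}+O(1).
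\end{equation}
In the two-sided case the term $O(1)$ is a constant. Hence
\[
\Phi(t)=\alpha t^2-2t/p+O(1),\qquad\nu(t)=2\alpha t+O(1),\qquad t\in T .
\]
This gives the estimates for $K$ stated in the introduction. It also shows that separated sets are admissible, so (i) and (ii) are equivalent by Theorem \ref{t:general}.

Put $a(t)=n_\La(t)-2\alpha t+2/p$. For $r\le s$ in $T$ we have $d(r,s)=2\alpha(s-r)+O(1)$. Since $\Phi'=\nu$, we also have $\int_r^su=\int_r^sa+O(1)$. By Theorem \ref{t:general} and Lemma \ref{l:half}, $\La$ is sampling if and only if $a$ has the following property.
\begin{itemize}
\item[(P)] There are $\e,C>0$ such that for each $t\in T$ some $m\in I$ satisfies
\[
\int_t^s(a-m)\ge\e(s-t)-C,\qquad\int_r^t(m+1-a)\ge\e(t-r)-C
\]
for all $r\le t\le s$ in $T$.
\end{itemize}

\subsection{Passing to a single scale}
The next lemma shows that (P) is equivalent to (iii), and so completes the proof of Theorem \ref{t:main}.

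\begin{lem}\label{l:scale}
Let $a\colon T\to\R$ be measurable, with uniformly bounded oscillation on unit intervals. Then $a$ has property \textup{(P)} if and only if there are $R,\e>0$ and integers $m_k$, with $m_0=0$ in the one-sided case, such that
\begin{equation}\label{e:scale}
m_k+\e\le\frac1R\int_{kR}^{(k+1)R}a\le m_{k+1}+1-\e,\qquad k\in I.
\end{equation}
\end{lem}

\begin{proof}
Assume (P). Take $R=2C/\e$, and let $m_k$ be the integer corresponding to $t=kR$. Then \eqref{e:scale} holds with $\e/2$ in place of $\e$. In the one-sided case $m_0\ge0$ occurs only in a lower bound, so it can be replaced by $0$.

Conversely, \eqref{e:scale} implies $m_k\le m_{k+1}$. Write $Y_j=[jR,(j+1)R)$. Given $t\in Y_k$, take $m=m_{k+1}\in I$. The mean of $a-m$ over $Y_j$ is at least $\e$ for $j>k$, and the mean of $m+1-a$ over $Y_j$ is at least $\e$ for $j\le k$. By the bound on the oscillation, $a-m$ is bounded below on $\bigcup_{j\ge k}Y_j$, and $m+1-a$ is bounded below on $\bigcup_{j\le k}Y_j$, uniformly in $k$. Each of $[t,s]$ and $[r,t]$ consists of whole intervals $Y_j$ and at most two partial ones. This gives (P).
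\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gauss}]
Take $\alpha=1/(4\beta)$, $t=(x+2/p)/(2\alpha)$ and $z=e^t$. By \eqref{e:square}, $e_n(z)e^{-\alpha t^2+2t/p}$ is a fixed multiple of $e^{-\beta(x-n)^2}$. So $X$ is sampling, or complete interpolating, for $V^p_\beta$ exactly when its image $\La$ is so for $\F^p_\alpha$. Here $a(t)=n_X(x)-x$. Property (P) on $\R$ is invariant under increasing affine changes of variable, and it remains to apply Lemma \ref{l:scale} to $n_X(x)-x$.
\end{proof}

\section{Proof of Theorem \ref{t:shifts}}\label{s:shifts}

Put $a_0(t)=n_\La(t)-2\alpha t$. For fixed $R$, the difference $\sigma_R-a_0$ is bounded.

\subsection{Dependence on the shift and on the exponent}
The function $a$ corresponding to the set $e^{x/(2\alpha)}\La$ and the exponent $p$ is $a_0(t-x/(2\alpha))-\xi$, where $\xi=x-2/p$. So this set is sampling for $\F^p_\alpha$ if and only if $a_0-\xi$ has property (P). Taking $p=\infty$, we see that the latter means $\xi\notin E(\La)$.

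Adding an integer to $\xi$ preserves (P) with the same constants. Changing $\xi$ by less than $\e/2$ preserves it with the constants $\e/2$ and $C$. This proves (a).

\subsection{Density}
Suppose that $D^-_{\log}(\La)>2\alpha$. For large $R$ we have $a_0(t+R)-a_0(t)\ge1$ for all $t$, and hence $\sigma_R(t+R)-\sigma_R(t)\ge1$. For any $\xi$, the function $a_0-\xi$ then satisfies \eqref{e:scale} with $\e=1/2$ and $m_k=\lfloor\sigma_R(kR)-\xi-1/2\rfloor$. So $E(\La)=\varnothing$.

Suppose that $E(\La)=\varnothing$. By the stability just noted and the compactness of $\R/\Z$, all the functions $a_0-\xi$ have property (P) with common constants $\e,C$. Let $R=2C/\e$. Fix $t$ and take $\xi=\sigma_R(t)$. The first inequality in (P), with $s=t+R$, forces $m\le-1$. The second one, with $r=t-R$, then gives
\[
\sigma_R(t)-\sigma_R(t-R)\ge\e/2 .
\]
As $t$ is arbitrary, $D^-_{\log}(\La)\ge2\alpha+\e/(2R)$.

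Finally, if some $\xi\notin E(\La)$, then \eqref{e:scale} for $a_0-\xi$ gives $\sigma_R(lR)\ge\sigma_R(kR)-1$ for all $l>k$. Hence $D^-_{\log}(\La)\ge2\alpha$. This proves (b).

\subsection{Prescribing the exceptional set}
Let $F\subset\R$ be nonempty, closed and $1$-periodic. Choose $y_j\in F$, $j\ge0$, with $0\le y_{j+1}-y_j<1$, such that every point of $F$ is a subsequential limit of $(y_j)$ modulo $1$. Let $h=y_0$ on $(-\infty,1)$ and $h=y_j$ on $[j^2,(j+1)^2)$ for $j\ge1$. Put
\[
n(t)=\big\lfloor2\alpha t+h(t)+\tfrac12\big\rfloor .
\]
This function is nondecreasing and right-continuous, and $n(t+2)-n(t)<L$ for some integer $L$. List its jump points with multiplicity as $\dots\le s_k\le s_{k+1}\le\dots$. The set $\La'=\{e^{s_k+2\pi ik/L}\}_{k\in\Z}$ is separated and has the counting function $n$.

On an interval of length $l$, the function $h$ has at most $1+\sqrt l$ jumps, each of size less than $1$. So $D^-_{\log}(\La')=2\alpha$. Let now $a_0(t)=n(t)-2\alpha t$. Between consecutive jumps of $h$, the function $a_0-h$ is a sawtooth of period $1/(2\alpha)$ and mean zero. Therefore
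\[
\Big|\int_r^s(a_0-h)\Big|\lesssim1+\sqrt{s-r},\qquad r\le s.
\]
An error of this size can be absorbed into the constants in (P). Thus $\xi\notin E(\La')$ if and only if $h-\xi$ has property (P).

If $\xi\notin F$, then (P) holds with $\e=\dist(\xi,F)$ and $m=\lfloor h(t)-\xi\rfloor$, because $h$ is nondecreasing and takes values in $F$. Conversely, suppose that $h-\xi$ has property (P). Apply it with $r=j^2$, $s=(j+1)^2$ and $t=(r+s)/2$. We obtain $\dist(y_j-\xi,\Z)\ge\e-C/j$ for all $j\ge1$, so $\xi\notin F$ by the choice of $(y_j)$. Hence $E(\La')=F$, which proves (c). \qed

\begin{thebibliography}{BDHK}

\bibitem[BBG]{BBG} A. Baranov, Yu. Belov, K. Gr\"ochenig, \emph{Complete interpolating sequences for the Gaussian shift-invariant space}, Appl. Comput. Harmon. Anal. 61 (2022), 191--201.

\bibitem[BDHK]{BDHK} A. Baranov, A. Dumont, A. Hartmann, K. Kellay, \emph{Sampling, interpolation and Riesz bases in small Fock spaces}, J. Math. Pures Appl. 103 (2015), 1358--1389.

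\bibitem[BMS]{BMS} Yu. Belov, T. Mengestie, K. Seip, \emph{Discrete Hilbert transforms on sparse sequences}, Proc. London Math. Soc. 103 (2011), 73--105.

\bibitem[BM]{BM} Yu. Belov, M. Mironov, \emph{Shift-invariant sampling in two-sided small Fock spaces}, arXiv preprint, November 2025.

\bibitem[BL]{BL} A. Borichev, Yu. Lyubarskii, \emph{Riesz bases of reproducing kernels in Fock-type spaces}, J. Inst. Math. Jussieu 9 (2010), 449--461.

\bibitem[CT]{CT} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem[GRS]{GRS} K. Gr\"ochenig, J. L. Romero, J. St\"ockler, \emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions}, Invent. Math. 211 (2018), 1119--1148.

\bibitem[KO]{KO} K. Kellay, Y. Omari, \emph{Complete interpolating sequences for Fock type spaces}, arXiv:2603.14679.

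\bibitem[Mi]{Mi} M. Mironov, \emph{A uniform approach to complete interpolating sequences for small Fock spaces with $p>0$}, arXiv:2511.18620.

\bibitem[Om]{Om} Y. Omari, \emph{Complete interpolating sequences for small Fock spaces}, arXiv:1912.08250.

\bibitem[Se]{Se} K. Seip, \emph{On the connection between exponential bases and certain related sequences in $L^2(-\pi,\pi)$}, J. Funct. Anal. 130 (1995), 131--160.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, Palaiseau.

\end{thebibliography}

\end{document}
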